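# A short proof of Denisov's theorem on modified wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov constructed modified wave operators for $-\Delta+V$ on $\mathbb R^3$ when $V=O(|x|^{-\gamma})$, $\gamma>1/2$, and only the radial derivatives of $V$ are assumed to decay. His WKB correction is the propagator of an evolution equation on the sphere. His proof estimates all first and second derivatives of this propagator in its two parameters. We give a shorter proof with no second-order estimates: before applying Cook's method, we average the WKB profile over speeds in a window of width $t^{-1/2}$. The hypothesis on $\partial_r^2V$ is then unnecessary.

## 1. The theorem

Let $V\in C^1(\mathbb R^3)$ be real and bounded, and let $H=-\Delta+V$ with domain $H^2(\mathbb R^3)$. Let $B\ge0$ be the Laplace–Beltrami operator on the unit sphere $\Sigma$, with domain $D=H^2(\Sigma)$. Unmarked norms and inner products are those of $L^2(\Sigma)$. Write $V(r)$ for multiplication by $\theta\mapsto V(r\theta)$, and put
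$$A(r)=r^{-2}B+V(r).$$
For $k\ne0$ and $r>0$, define the operator $W(k,r)$ on $L^2(\Sigma)$ by
$$ik\,\partial_rW(k,r)=A(r)W(k,r),\qquad W(k,1)=\mathrm{Id}.\tag{1}$$

As in [1], this definition rests on a standard well-posedness theorem [11, 12]. If $B$ is self-adjoint and $Q(s)$ is a norm-$C^1$ family of bounded self-adjoint operators, then the Duhamel series gives a unitary propagator for $iy'=(B+Q(s))y$. Solutions starting in the domain of $B$ stay in it, are $C^1$, and satisfy the equation. The substitution $s=(1-1/r)/k$ puts (1) in this form, with $Q=r^2V(r)$. So $W(k,r)$ is unitary, and (1) holds classically on $D$.

For $t\neq0$ and $\hat f\in C_0^\infty(\mathbb R^3\setminus\{0\})$, Denisov's modified free dynamics is
$$[\mathcal E(t)f](r\theta)=(2it)^{-3/2}e^{ir^2/4t}\,\Big(W(r/t,r)\big[\hat f(\tfrac r{2t}\,\cdot\,)\big]\Big)(\theta).\tag{2}$$
Here $\hat f$ is the unitary Fourier transform, and the power takes its principal value. Since $W$ is unitary, $\mathcal E(t)$ extends to an isometry of $L^2(\mathbb R^3)$.

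**Theorem.** *Let $V\in C^1(\mathbb R^3)$ be real, and suppose that for some $\gamma\in(1/2,1)$*
$$|V(x)|\le Cr^{-\gamma},\qquad |\partial_rV(x)|\le Cr^{-1-\gamma},\qquad r=|x|.\tag{3}$$
*Then for every $f\in L^2(\mathbb R^3)$ the limits*
$$\mathcal W_\pm f=\lim_{t\to\pm\infty}e^{itH}\mathcal E(t)f$$
*exist in $L^2(\mathbb R^3)$.*

### Previous results

Modified wave operators go back to Dollard [7]. The position-space form, with a scalar phase in place of $W$, is due to Yafaev [13]. The scalar theory has been developed for $C^2$ potentials by Dereziński and Gérard [5] and by Ito and Skibsted [10]. It requires decay of the angular derivatives of the long-range potential, which (3) leaves unrestricted.

Denisov [1, Theorem 2.1] proved the theorem above under the additional assumptions $V\in C^2$ and $|\partial_r^2V|\le Cr^{-1-2\gamma}$; see also his survey [2]. He notes that related corrections occur in [6, §§3.6, 4.8]. I know of no other proof of his theorem.

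Denisov applies Cook's method [3] directly to (2). The error contains the second radial derivative of the factor involving $W$. He therefore proves five estimates, for $W_r$, $W_k$, $W_{rr}$, $W_{rk}$ and $W_{kk}$, on data in $H^4(\Sigma)$. The three second-order estimates are most of the work.

### What is new

The proof below dispenses with all three second-order estimates and with the hypothesis on $\partial_r^2V$. It keeps the same modifier and the full range of $\gamma$. We apply Cook's method to an average of (2), so that the second derivative falls on a scalar kernel. One inequality, (7) below, then controls both the change caused by averaging and the error in the equation.

Lemma 1 is a form of Denisov's bound for $W_r$, and (8) is a finite-difference counterpart of his bound for $W_k$. Both are proved here in a few lines. The averaging scale $t^{-1/2}$ and the kernel identity (10) appear in the work of Ifrim and Tataru [9] on the one-dimensional cubic Schrödinger equation; see also [4]. Commuting an operator with a mollifier is an idea of Friedrichs [8]. The new point is that this averaging almost commutes with the unbounded operator $A$ on the WKB profile, with no bound on any angular derivative of $V$.

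## 2. Proof

### Step 1. The speed variable

Since $e^{itH}\mathcal E(t)$ is an isometry, we may assume $\hat f\in C_0^\infty(\mathbb R^3\setminus\{0\})$. Conjugating (1) gives $\overline{W(k,r)u}=W(-k,r)\bar u$, and hence
$$e^{-itH}\mathcal E(-t)f=\overline{e^{itH}\mathcal E(t)\bar f}.$$
So it suffices to treat $t\to+\infty$.

We use the speed $k=r/t$ as the radial variable. Define a unitary map $T_t:L^2(\mathbb R_+;L^2(\Sigma))\to L^2(\mathbb R^3)$ by
$$(T_tw)(r\theta)=r^{-1}t^{-1/2}e^{ir^2/4t}\,w(r/t)(\theta).$$
We have $rHr^{-1}=-\partial_r^2+A(r)$, and $i\partial_t+\partial_r^2$ annihilates $t^{-1/2}e^{ir^2/4t}$. The chain rule therefore gives, for $w=w(t,k)$,
$$(i\partial_t-H)T_tw=T_tLw,\qquad L=i\partial_t+t^{-2}\partial_k^2-A(kt).\tag{4}$$

Formula (2) says that $\mathcal E(t)f=T_tz(t,\cdot)$, where
$$z(t,k)=W(k,kt)g(k),\qquad g(k)=(2i)^{-3/2}k\,\hat f(\tfrac k2\,\cdot\,).$$
By (1),
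$$i\partial_tz(t,k)=A(kt)z(t,k),\qquad z(1/k,k)=g(k).\tag{5}$$
Thus $z$ solves $Lz=0$ except for the term $t^{-2}\partial_k^2$.

The function $g$ is smooth with values in $D$. It is supported in the interior of an interval $I=[1/R,R]$, and $z(t,\cdot)$ has the same support. We extend both by zero to $k\le0$. From now on, constants depend only on $V$, $f$ and $R$.

### Step 2. First-order bounds

**Lemma 1.** *For $u\in D$, $k\ne0$ and $r>0$,*
$$\|BW(k,r)u\|\le\|Bu\|+C(1+r^{2-\gamma})\|u\|.$$

*Proof.* Put $Q(r)=r^2V(r)$ and $M(r)=B+Q(r)=r^2A(r)$. By (3), $\|Q(r)\|\le Cr^{2-\gamma}$ and $\|Q'(r)\|\le Cr^{1-\gamma}$.

For $v\in D$, let $y=W(k,r)u$ and $p=W(k,r)v$. Then $y'=cMy$ and $p'=cMp$, where $c=(ikr^2)^{-1}$ is purely imaginary. Using the symmetry of $M$ in the difference quotient, we obtain
$$\frac d{dr}\langle My,p\rangle=\langle Q'y,p\rangle+\langle y',Mp\rangle+\langle My,p'\rangle=\langle Q'y,p\rangle.$$
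Integrate from $1$ to $r$ and take the supremum over unit vectors $v\in D$. Since $W(k,r)$ is unitary, this gives
$$\|M(r)y(r)\|\le\|M(1)u\|+C(1+r^{2-\gamma})\|u\|.$$
The lemma follows from $B=M-Q$. ∎

**Lemma 2.** *For $k,l\in I$ and $t\ge1/R$,*
$$\|\partial_tz(t,l)\|\le Ct^{-\gamma},\tag{6}$$
$$\|(A(lt)-A(kt))z(t,l)\|\le C|l-k|\,t^{-\gamma},\tag{7}$$
$$\|z(t,l)-z(t,k)\|\le C|l-k|\,t^{1-\gamma}.\tag{8}$$

*Proof.* We have $\|z(t,l)\|=\|g(l)\|\le C$, and Lemma 1 gives $t^{-2}\|Bz(t,l)\|\le Ct^{-\gamma}$. Together with (3) and (5), this proves (6). It also proves (7), because
$$A(lt)-A(kt)=(l^{-2}-k^{-2})\,t^{-2}B+\int_{kt}^{lt}V'(r)\,dr.$$

The difference $d(t)=z(t,l)-z(t,k)$ satisfies
$$id'=A(kt)d+F,\qquad F=(A(lt)-A(kt))z(t,l).$$
Since $A(kt)$ is symmetric, $\big|\frac d{dt}\|d\|^2\big|\le2\|F\|\,\|d\|$. Hence, by (7),
$$\|d(t)\|\le\|d(1/k)\|+C|l-k|\,\Big|\int_{1/k}^ts^{-\gamma}\,ds\Big|.$$
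By (5) and (6), the initial value
$$d(1/k)=\big[z(1/k,l)-z(1/l,l)\big]+\big[g(l)-g(k)\big]$$
has norm at most $C|l-k|$. This proves (8). ∎

### Step 3. Averaging

Fix $\varphi\in C_0^\infty(-1,1)$ with $\int\varphi=1$. For a function $\chi$ on $\mathbb R$, write $\chi_t(h)=t^{1/2}\chi(t^{1/2}h)$. Define
$$w(t,k)=\int\varphi_t(k-l)\,z(t,l)\,dl.\tag{9}$$
We take $t$ so large that $t^{-1/2}<\operatorname{dist}(\operatorname{supp}g,\partial I)$. Then $w(t,\cdot)$ is supported in $I$.

By (5) and Lemma 2, $z$ is continuous, while $\partial_tz$ and $Bz$ are measurable, locally bounded, and continuous in $t$. So $\partial_t$, $\partial_k$ and the closed operator $B$ pass under the integral in (9). By dominated convergence, $w$, $\partial_tw$, $\partial_kw$, $\partial_k^2w$ and $Bw$ are continuous in $(t,k)$. Consequently $\psi(t)=T_tw(t,\cdot)$ is $C^1$ in $L^2(\mathbb R^3)$, lies in the domain of $H$, and obeys (4).

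Differentiating the kernel gives
$$(i\partial_t+t^{-2}\partial_h^2)\varphi_t(h)=t^{-1}\eta_t(h),\qquad \eta(s)=\frac d{ds}\Big(\varphi'(s)+\frac i2s\varphi(s)\Big).\tag{10}$$
In particular, $\int\eta=0$. Using this, $\int\varphi=1$ and (5), we find
$$w(t,k)-z(t,k)=\int\varphi_t(k-l)\big[z(t,l)-z(t,k)\big]\,dl$$
and
$$\begin{aligned}Lw(t,k)={}&\int\varphi_t(k-l)\big[A(lt)-A(kt)\big]z(t,l)\,dl\\&+\frac1t\int\eta_t(k-l)\big[z(t,l)-z(t,k)\big]\,dl.\end{aligned}$$
All three integrands vanish unless $k,l\in I$ and $|k-l|\le t^{-1/2}$. The $L^1$ norms of $\varphi_t$ and $\eta_t$ do not depend on $t$. So (7) and (8) give, uniformly in $k$,
$$\|w(t,k)-z(t,k)\|\le Ct^{1/2-\gamma},\qquad\|Lw(t,k)\|\le Ct^{-1/2-\gamma}.$$

Take $L^2$ norms over $k\in I$, and use (4) and the unitarity of $T_t$:
$$\|\psi(t)-\mathcal E(t)f\|_{L^2(\mathbb R^3)}\le Ct^{1/2-\gamma},\qquad\Big\|\frac d{dt}e^{itH}\psi(t)\Big\|_{L^2(\mathbb R^3)}\le Ct^{-1/2-\gamma}.$$
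Since $\gamma>1/2$, the second bound is integrable at infinity, so $e^{itH}\psi(t)$ converges. The first bound tends to zero, so $e^{itH}\mathcal E(t)f$ converges to the same limit. This proves the theorem. ∎

**Remark.** For $\hat f\in C_0^\infty(\mathbb R^3\setminus\{0\})$, this proof gives the convergence rate $O(|t|^{1/2-\gamma})$. Under his stronger hypotheses, Denisov's argument gives $O(|t|^{1-2\gamma})$ for such $f$. His theorem asserts no rate, and it is contained in the theorem above.
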